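\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,microtype,parskip,enumitem,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Char}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title[Amitsur's conjecture over function fields]{Amitsur's conjecture over function fields of curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amitsur conjectured that two Severi--Brauer varieties of the same dimension are birational if their classes generate the same subgroup of the Brauer group. Let $F$ be a function field in one variable over a non-archimedean local field of residue characteristic $p$. We prove the conjecture for all central simple $F$-algebras other than division algebras of $p$-power degree. For many primes $p$, including all odd $p<31$ except $17$, this gives the conjecture over $F$ without restriction. The main step is to show that a division algebra over $F$ contains a radical extension of degree $\ell$ for each prime $\ell\neq p$ dividing its degree. No roots of unity are assumed.
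\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a central simple algebra over a field $L$, and let $\SB(A)$ be its Severi--Brauer variety. Amitsur proved in \cite{Am55} that if $\SB(A)$ and $\SB(B)$ are birational, then $A$ and $B$ generate the same subgroup of $\Br(L)$. He conjectured the converse for algebras of the same degree, and proved it for cyclic algebras.

Roquette (\cite{Ro64}) proved the conjecture when $A$ is not a division algebra, and when $A$ is a crossed product with solvable group. By work of Tregub (\cite{Tr91}), it holds in odd degree $n$ if $-1$ and $2$ generate $(\Z/n\Z)^{\times}$. Krashen obtained further cases in \cite{Kr03} and \cite{Kr08}, and Koll\'ar (\cite[Theorem 1]{Ko25}) proved it whenever the index is not a prime power. What remains open is the case of division algebras of prime power degree.

Over local and global fields all algebras are cyclic, so the conjecture holds. We consider function fields of curves over non-archimedean local fields, and algebras of degree prime to the residue characteristic. For $p$-adic curves, such a division algebra is cyclic if its degree is prime (\cite{Sa07}), and is an abelian crossed product if its period is prime (\cite{BT14}) or if its index is the square of its period (\cite{BMT16}). Roquette's theorem applies in these cases. It does not apply in general, because there are noncrossed products over these fields (\cite{Br01}, \cite{BMT11}). We prove the following.

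\begin{theorem}\label{MAIN}
Let $F$ be a function field in one variable over a non-archimedean local field of residue characteristic $p$. Let $A$ and $B$ be central simple $F$-algebras of the same degree which generate the same subgroup of $\Br(F)$. If $A$ is not a division algebra of degree $p^{s}$ with $s\geq 1$, then $\SB(A)$ and $\SB(B)$ are birational over $F$.
\end{theorem}

Our method says nothing about division algebras of degree $p^{s}$. For many $p$, however, these are covered by Tregub's theorem.

\begin{corollary}\label{FULL}
Suppose in addition that $p$ is odd and that $-1$ and $2$ generate $(\Z/p^{2}\Z)^{\times}$, as is the case for $p=3,5,7,11,13,19,23,29$. Then Amitsur's conjecture holds for every central simple $F$-algebra.
\end{corollary}

Theorem \ref{MAIN} rests on the following structure theorem, which replaces the crossed product hypothesis.

\begin{theorem}\label{RADICAL}
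Let $F$ and $p$ be as in Theorem \ref{MAIN}. Let $D$ be a central division algebra over $F$, and let $\ell\neq p$ be a prime dividing its degree. Then $D$ contains a subfield $F(\sqrt[\ell]{f})$ of degree $\ell$ over $F$.
\end{theorem}

For $D$ of prime degree over the function field of a $p$-adic curve, this is equivalent to Saltman's cyclicity theorem (\cite[Theorem 5.1]{Sa07}). In higher degree, Parimala, Preeti and Suresh construct extensions of degree $\ell$ that lower the index in their work on reduced norms (\cite{PPS18}). Here it is essential that the extension be radical, whether or not $F$ contains $\mu_{\ell}$.

We prove Theorem \ref{RADICAL} by the field patching method of Harbater, Hartmann and Krashen. A suitable element $f$ is easy to find at the generic point of each component of the special fiber of a regular model (Lemma \ref{DVR}). These elements can be patched if they agree where the components cross (Proposition \ref{LGP}). In general they do not agree. The key point is Proposition \ref{SWITCH}, which shows that after blowing up, one can pass from any choice at a crossing point to any other along two exceptional curves. Blow-ups are used for a similar purpose in \cite{Sa07}, to remove chilly loops. In Section \ref{PROOF}, we deduce Theorem \ref{MAIN} by combining Roquette's induction with Albert's cyclicity criterion.

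\section{Preliminaries}
Throughout Sections 2--4, we fix a prime $\ell$ and a power $n>1$ of $\ell$. All fields, including residue fields, have characteristic different from $\ell$.

\subsection{Brauer groups}
We refer to \cite{GS17} for the basic theory. For a character $\chi$ in $H^{1}(L,\Q_{\ell}/\Z_{\ell})$, we write $|\chi|$ for its order and $L_{\chi}$ for the corresponding cyclic extension. For $a$ in $L^{\times}$, the class $(\chi,a)$ of the cyclic algebra is bilinear in $\chi$ and $a$. Its index divides $|\chi|$, and it vanishes exactly when $a$ is a norm from $L_{\chi}$.

Let $d$ be a power of $\ell$ with $\mu_{d}\subset L$. Once a primitive $d$-th root of unity is chosen, each $a$ in $L^{\times}$ has a Kummer character $\psi_{a}$, which is killed by $d$. We set $(a,b)_{d}=(\psi_{a},b)$. This symbol is skew-symmetric and satisfies $(a,-a)_{d}=0$. The Steinberg relation gives
\begin{equation}\label{STEINBERG}
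(a,b)_{d}=(a+b,\,-b/a)_{d}\qquad\text{if } a+b\neq 0.
\end{equation}

We will use the following standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item Let $L$ be complete discretely valued, with parameter $\pi$ and residue field $k$. An $\ell$-primary class in $\Br(L)$ can be written as $\alpha_{0}+(\chi,\pi)$ with $\alpha_{0}$ and $\chi$ lifted from $k$. Its index is $|\chi|\cdot\ind(\alpha_{0}\otimes k_{\chi})$ (\cite[Theorem 5.15]{JW90}).
\item The index of a Brauer class over a global field is the least common multiple of the orders of its local invariants. A local extension of degree $\ell$ multiplies the invariant by $\ell$.
\item Let $(L,\omega)$ be a henselian valued field with value group $\Gamma$. If $\chi$ is unramified of order $\ell$ and $\omega(a)\notin\ell\Gamma$, then $(\chi,a)\neq0$. If $\mu_{\ell}\subset L$ and $\omega(a),\omega(b)$ are linearly independent in $\Gamma/\ell\Gamma$, then $(a,b)_{\ell}\neq 0$ (see \cite{TW15}).
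\end{enumerate}

\begin{defn}
Let $\alpha$ in $\Br(L)$ have index dividing $n$. An element $f$ of $L^{\times}$ \textbf{reduces} $\alpha$ if $\ind(\alpha\otimes E)<n$ for every field factor $E$ of $L[T]/(T^{\ell}-f)$.
\end{defn}

The integer $n$ in this definition stays fixed when we extend scalars. If $\ind(\alpha)<n$, then every $f$ reduces $\alpha$.

\begin{lemma}\label{BASIC}
Let $\alpha$ in $\Br(L)$ have index dividing $n$, and let $f$ be in $L^{\times}$.
\begin{enumerate}
\item Whether $f$ reduces $\alpha$ depends only on the subgroup generated by $f$ in $L^{\times}/L^{\times\ell}$. If $f$ reduces $\alpha$, it does so over every extension of $L$.
\item If $\alpha=(\chi,f)$ with $n\chi=0$, then $f$ reduces $\alpha$. In particular, $a$ and $b$ reduce every multiple of $(a,b)_{n}$.
\item If $\alpha$ is the class of a division algebra $D$ of degree $n$ and $f$ reduces $\alpha$, then $L(\sqrt[\ell]{f})$ has degree $\ell$ and embeds in $D$.
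\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $L[T]/(T^{\ell}-f)$ depends only on the subgroup in (1), and the index does not increase under field extension. This gives (1). If $f=g^{\ell}$ in $E$, then $(\chi,f)=(\ell\chi,g)$ over $E$, which gives (2). In (3), $L$ is not a factor of $L[T]/(T^{\ell}-f)$, so $f$ is not an $\ell$-th power and this algebra is a field $E$. We have $\ind(D\otimes E)=\deg(D)/[E:L]$, which is the criterion for $E$ to embed in $D$.
\end{proof}

\subsection{Field patching}\label{PATCHING}
Let $K$ be a non-archimedean local field with ring of integers $\mathcal{O}_{K}$, and let $F$ be a function field in one variable over $K$. Let $\mathscr{X}$ be a regular projective model of $F$ over $\mathcal{O}_{K}$, with reduced special fiber $X$. For a point $Q$ of $X$, closed or not, $F_{Q}$ denotes the fraction field of the completed local ring of $\mathscr{X}$ at $Q$. If $\eta$ is a generic point of $X$, then $F_{\eta}$ is complete discretely valued and its residue field is a global field.

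Let $\mathcal{P}$ be a finite set of closed points which meets every component of $X$ and contains all points where components cross. Let $\mathcal{U}$ be the set of components of $X\setminus\mathcal{P}$. For $U$ in $\mathcal{U}$, complete the ring of functions in $F$ that are regular along $U$ with respect to a parameter of $K$, and let $F_{U}$ be the fraction field. A \textbf{branch} $\wp$ at a closed point $P$ is a height one prime of $\widehat{\mathcal{O}}_{\mathscr{X},P}$ containing that parameter, and $F_{\wp}$ is the completion of $F_{P}$ at $\wp$. If $\wp$ lies on the closure of $U$ and $\eta$ is the generic point of $U$, then $F_{U}\subset F_{\eta}\subset F_{\wp}$. Below, $(U,P,\wp)$ runs over the triples with $P$ in $\mathcal{P}$ and $\wp$ a branch at $P$ on the closure of $U$.

We need three results. They apply to every $\mathcal{P}$ as above by \cite[Proposition 3.3]{HHK15}.
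\begin{enumerate}[label=(P\arabic*)]
\item Elements $f_{\xi}$ of $F_{\xi}$, for $\xi$ in $\mathcal{P}\cup\mathcal{U}$, which agree in every $F_{\wp}$ come from an element of $F$ (\cite[Proposition 6.3]{HH10}). Given elements $c_{\wp}$ of $F_{\wp}^{\times}$, there are $c_{\xi}$ in $F_{\xi}^{\times}$ with $c_{\wp}=c_{U}c_{P}^{-1}$ for all $(U,P,\wp)$ (\cite[Theorem 3.6]{HHK09}).
\item Let a connected rational linear algebraic $F$-group $G$ act on an $F$-variety $H$, with $G(L)$ transitive on $H(L)$ for every field $L\supset F$. If $H(F_{\xi})\neq\emptyset$ for all $\xi$ in $\mathcal{P}\cup\mathcal{U}$, then $H(F)\neq\emptyset$ (\cite[Theorem 3.7]{HHK09}).
\item Let $\eta$ be a generic point of $X$. An $F$-variety with an $F_{\eta}$-point has an $F_{U}$-point for some dense affine open subset $U$ of $\overline{\{\eta\}}$ meeting no other component (\cite[Proposition 5.8]{HHK15}).
\end{enumerate}

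\section{Radical subfields over complete fields}
We begin with the fields $F_{\eta}$.

\begin{lemma}\label{DVR}
Let $L$ be a complete discretely valued field whose residue field $k$ is a global function field. Every $\alpha$ in $\Br(L)$ of index dividing $n$ is reduced by some element of $L^{\times}$.
\end{lemma}
\begin{proof}
We may assume that $\ind(\alpha)=n$. Write $\alpha=\alpha_{0}+(\chi,\pi)$ as in (B1) and put $\beta=\alpha_{0}\otimes k_{\chi}$. If $\beta=0$, then $\alpha_{0}=(\chi,a)$ for a unit $a$. Thus $\alpha=(\chi,a\pi)$ with $|\chi|=n$, and $a\pi$ reduces $\alpha$.

Suppose that $\beta\neq0$. Let $\nu$ be a place of $k$ and let $N$ be the completion of $k_{\chi}$ at a place above $\nu$. Then some element of $k_{\nu}^{\times}$ is not an $\ell$-th power in $N$. Indeed, if $\mu_{\ell}\not\subset k_{\nu}$, then the cyclic $\ell$-extension $N/k_{\nu}$ is unramified and a parameter will do. If $\mu_{\ell}\subset k_{\nu}$, then $k_{\nu}^{\times}/k_{\nu}^{\times\ell}$ has order $\ell^{2}$, while by Kummer theory the kernel of its map to $N^{\times}/N^{\times\ell}$ has order at most $\ell$.

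By weak approximation, there is therefore a unit $f$ of $L$ whose residue $\bar f$ is not an $\ell$-th power at any place of $k_{\chi}$ where $\beta$ is nontrivial. By (B2), the index of $\beta$ over $k_{\chi}(\bar{f}^{1/\ell})$ is $\ind(\beta)/\ell$. The extension $L(\sqrt[\ell]{f})/L$ is unramified of degree $\ell$, so $f$ reduces $\alpha$ by (B1).
\end{proof}

For the rest of this section, $R$ is a complete two dimensional regular local ring with maximal ideal $(x,y)$, finite residue field $\kappa$ and fraction field $\Phi$. A character of $\Phi$ is called \textbf{constant} if it is lifted from $\kappa$. Since $\Br(R)=0$, we have $(\chi,u)=0$ for $\chi$ constant and $u$ in $R^{\times}$.

A \textbf{monomial} is an element $ux^{i}y^{j}$ with $u$ in $R^{\times}$ and $i,j$ in $\Z$. We put $\omega(ux^{i}y^{j})=(i,j)$. A pair of monomials is a \textbf{basis} if its image under $\omega$ is a basis of $\Z^{2}$. For monomials $f$ and $g$, we write $f\equiv g$ if $f/g$ is the $\ell$-th power of a monomial.

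Let $\Phi_{x}$ be the completion of $\Phi$ at $(x)$. Its residue field is a local field with parameter $\bar y$. Composing the two valuations, we get a henselian valuation on $\Phi_{x}$ which extends $\omega$ and has residue field $\kappa$. Every element of $\Phi_{x}^{\times}$ is a monomial times a $1$-unit for this valuation, hence a monomial times an $\ell$-th power. The same holds for $\Phi_{y}$. As in \cite{PPS18} and \cite{Go21}, we use monomials to pass from $\Phi_{x}$ back to $\Phi$.

The next lemma is a variant of the local descriptions in \cite{Sa97} and \cite{PPS18}.

\begin{lemma}\label{NORMAL}
Let $\alpha$ be a nonzero $\ell$-primary class in $\Br(\Phi)$, unramified on $R$ away from $(x)$ and $(y)$. There are a basis $(z,t)$, a constant character $\chi$, a power $d\geq1$ of $\ell$ dividing $|\kappa^{\times}|$ and a primitive $d$-th root of unity such that
\begin{equation}\label{FORM}
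\alpha=(\chi,z)+(z,t)_{d}=(\chi-\psi_{t},\,z),
\end{equation}
and either $d<|\chi|$ \textup{(}type \textup{I)} or $\chi=0$ \textup{(}type \textup{II)}. Over each of $\Phi$, $\Phi_{x}$ and $\Phi_{y}$, the period and index of $\alpha$ are equal to $\max(|\chi|,d)$.
\end{lemma}
\begin{proof}
The residue of $\alpha$ at $(x)$ is a tame character of a local field with residue field $\kappa$. Its restriction to inertia therefore has order $d$ dividing $|\kappa^{\times}|$. For a suitable primitive $d$-th root of unity, the residue equals $\chi_{1}-\psi_{\bar y}$ with $\chi_{1}$ constant.

The class $\alpha-(\chi_{1}-\psi_{y},x)$ is ramified at most along $(y)$. The residues of its residues sum to zero at the closed point (\cite[\S1]{Ka86}), so its residue at $(y)$ is a constant character $\chi_{2}$. An unramified class comes from $\Br(R)=0$ (\cite{AG60}). Hence
\[ \alpha=(\chi_{1},x)+(\chi_{2},y)+(x,y)_{d}. \]

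The constant characters form a group isomorphic to $\Q_{\ell}/\Z_{\ell}$. After interchanging $x$ and $y$ and inverting the root of unity if necessary, we have $\chi_{2}=c\chi_{1}$ for an integer $c$. Then \eqref{FORM} holds with $\chi=\chi_{1}$, $z=x(-y)^{c}$ and $t=y$. If $|\chi|\leq d$, then $\chi=\psi_{u}$ for a unit $u$, and $\alpha=(z,t/u)_{d}$ is of type II.

Put $m=\max(|\chi|,d)$. By \eqref{FORM}, the index of $\alpha$ divides $m$. The class $(m/\ell)\alpha$ equals $((m/\ell)\chi,z)$ in type I and $(z,t)_{\ell}$ in type II. It is nonzero over $\Phi_{x}$ and $\Phi_{y}$ by (B3), which proves the last assertion.
\end{proof}

For the rest of this section, we fix $\alpha$ as in Lemma \ref{NORMAL} with $\ind(\alpha)=n$. In type II, we put
\[ f_{ij}=(-1)^{ij}z^{i}t^{j}. \]

\begin{lemma}\label{CHANGE}
\begin{enumerate}
\item In type \textup{I}, for every $u$ in $R^{\times}$ there is a monomial $z'\equiv uz$ such that $(z',t)$ is a basis and $\alpha=(\chi,z')+(z',t)_{d}$.
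\item In type \textup{II}, if $ij'-ji'$ is prime to $\ell$, then $(f_{ij},f_{i'j'})_{n}=(ij'-ji')\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $d=1$, take $z'=uz$. Suppose that $d>1$, and choose a unit $u_{0}$ with $\psi_{u_{0}}=(n/d)\chi$. This character has order $d$, so $u_{0}$ generates $R^{\times}/R^{\times\ell}$. For an integer $c$, put $z'=u_{0}^{-c}zt^{cn/d}$. Then
\begin{align*}
(\chi,z')&=(\chi,z)+c(u_{0},t)_{d},\\
(z',t)_{d}&=(z,t)_{d}-c(u_{0},t)_{d}+c(n/d)(t,t)_{d}.
\end{align*}
The class $(t,t)_{d}=(-1,t)_{d}$ is killed by $\ell$, and $\ell$ divides $n/d$. So the two lines add up to $\alpha$. Moreover $z'\equiv u_{0}^{-c}z$, and we choose $c$ so that $u_{0}^{-c}\equiv u$.

(2) We expand, using $(a,a)_{n}=(-1,a)_{n}$ and $(-1,-1)_{n}=0$. The difference of the two sides is
\[ ii'(1+j+j')\,(-1,z)_{n}+jj'(1+i+i')\,(-1,t)_{n}. \]
For odd $\ell$, both symbols vanish. For $\ell=2$, both coefficients are even because $ij'-ji'$ is odd.
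\end{proof}

\begin{lemma}\label{MONOMIAL}
For a monomial $f$, the following are equivalent.
\begin{enumerate}
\item $f$ reduces $\alpha$ over $\Phi$.
\item $f$ reduces $\alpha$ over $\Phi_{x}$.
\item In type \textup{I}: $f\not\equiv1$, and $f\equiv uz^{j}$ for a unit $u$ and an integer $j$. In type \textup{II}: $f\equiv f_{ij}$ for some $(i,j)\notin\ell\Z^{2}$.
\end{enumerate}
The same holds with $\Phi_{y}$ in place of $\Phi_{x}$.
\end{lemma}
\begin{proof}
Clearly (1) implies (2). Assume (2). Since $\alpha$ has index $n$ over $\Phi_{x}$, the field $E=\Phi_{x}(\sqrt[\ell]{f})$ has degree $\ell$. It splits $\gamma=(n/\ell)\alpha$. Its value group $\Gamma$ satisfies $\ell\Gamma=\Z\omega(f)+\ell\Z^{2}$, and its residue field is $\kappa$ if $\omega(f)\notin\ell\Z^{2}$.

In type I, we have $\gamma=((n/\ell)\chi,z)$. If $\omega(f)$ and $\omega(z)$ were independent modulo $\ell$, then $\gamma\otimes E$ would be nonzero by (B3). This gives (3).

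In type II, write $f=uf_{ij}$ with $u$ a unit. Since $(z,t)_{\ell}$ splits over $E$, (B3) shows that $(i,j)\notin\ell\Z^{2}$. Choose $(i',j')$ with $ij'-ji'$ prime to $\ell$. By Lemma \ref{CHANGE}(2), over $E$ we have
\[ 0=(f_{ij},f_{i'j'})_{\ell}=(u^{-1},f_{i'j'})_{\ell}. \]
As $\omega(f_{i'j'})\notin\ell\Gamma$, it follows from (B3) that $u\equiv1$. This gives (3).

Finally assume (3). In type II, (1) follows from Lemmas \ref{CHANGE}(2) and \ref{BASIC}(2). In type I with $j$ prime to $\ell$, we may assume that $j=1$ by Lemma \ref{BASIC}(1). Then $f\equiv z'$ with $\alpha=(\chi-\psi_{t},z')$ by Lemma \ref{CHANGE}(1), so $f$ reduces $\alpha$. In type I with $\ell$ dividing $j$, the field $\Phi(\sqrt[\ell]{f})$ is the constant extension of degree $\ell$. Over it, $\chi-\psi_{t}$ is killed by $n/\ell$, and again $f$ reduces $\alpha$.
\end{proof}

We now describe the curves along which one can pass from one reducing monomial to another. Blow up the closed point of $R$, and then repeatedly blow up crossing points of the total transform of $xy=0$. The exceptional curves which can be obtained in this way correspond to the pairs $(a,b)$ of coprime positive integers. The associated valuation $v$ has $v(x)=a$ and $v(y)=b$, and we call $a/b$ its \textbf{slope}. Its residue field is $\kappa(w)$, where $w$ is the residue of $x^{b}/y^{a}$.

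On each such blow-up, the exceptional curves form a chain which runs from $x=0$ to $y=0$ in order of decreasing slope. Each curve meets the preceding component at $w=0$ and the following one at $w=\infty$. Monomials in $x,y$ are also monomials in the local equations of the two components at every crossing point.

Let $\Phi_{v}$ be the completion of $\Phi$ at $v$. Composing $v$ with the places $w=0$ and $w=\infty$ gives two valuations of rank two on $\Phi_{v}$. For each of them, every $h$ in $\Phi_{v}^{\times}$ is a monomial times a $1$-unit. We denote these two monomials by $h^{0}$ and $h^{\infty}$. They are well defined up to $\equiv$. If $h$ is itself a monomial, then $h^{0}\equiv h^{\infty}\equiv h$.

\begin{prop}\label{SWITCH}
Let $f$ and $g$ be monomials which reduce $\alpha$. There are a monomial $e$ which reduces $\alpha$, valuations $v_{1}$ and $v_{2}$ as above with $v_{1}$ of strictly larger slope, and elements $h_{i}$ of $\Phi_{v_{i}}^{\times}$ which reduce $\alpha\otimes\Phi_{v_{i}}$, such that
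\[ h_{1}^{0}\equiv f,\qquad h_{1}^{\infty}\equiv e\equiv h_{2}^{0},\qquad h_{2}^{\infty}\equiv g. \]
\end{prop}
\begin{proof}
Write $f\to g$ if every nonempty open interval $I\subset(0,\infty)$ contains the slope of a valuation $v$ for which some $h$ in $\Phi_{v}^{\times}$ reduces $\alpha$ and has $h^{0}\equiv f$, $h^{\infty}\equiv g$. It suffices to find a reducing monomial $e$ with $f\to e$ and $e\to g$.

Every coset of $n\Z^{2}$ meets every nonempty open cone in $\mathbb{R}^{2}$. Hence, given $I$ and a monomial $q$, there is a monomial $s$ such that
\begin{equation}\label{SLOPE}
\omega(qs^{n})=r(b,-a),\qquad r,a,b>0,\quad \gcd(a,b)=1,\quad a/b\in I.
\end{equation}
For the valuation $v$ of slope $a/b$, the element $qs^{n}$ is a unit, and its residue lies in $\kappa^{\times}w^{r}$.

\emph{Type II.} Suppose first that $f=f_{ij}$ and $g=f_{i'j'}$ with $ij'-ji'$ prime to $\ell$. Choose $s$ and $v$ as in \eqref{SLOPE} for $q=g/f$, and put $h=f+gs^{n}$. By Lemma \ref{CHANGE}(2), $\alpha$ is a multiple of $(f,gs^{n})_{n}$. By \eqref{STEINBERG} and Lemma \ref{BASIC}(2), $h$ reduces $\alpha$. The residue of $h/f$ is $1+cw^{r}$ with $c$ in $\kappa^{\times}$, so $h^{0}\equiv f$ and $h^{\infty}\equiv g$. Thus $f\to g$.

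In general, $f$ and $g$ determine two points of $\mathbb{P}^{1}(\mathbb{F}_{\ell})$ by Lemma \ref{MONOMIAL}. We take $e=f_{ij}$, where $(i:j)$ is different from both of them.

\emph{Type I.} We claim that $f\to g$ if $d=1$, and also if $d>1$ and neither $f$ nor $g$ is congruent to a power of $z$.

Choose $s$ and $v$ as in \eqref{SLOPE} for $q=z$, and put $z_{0}=zs^{n}$. The integer $r$ is prime to $\ell$, because $\omega(z)$ is primitive. We have
\[ \alpha=(\chi,z_{0})+(z_{0},t)_{d}. \]
By Lemma \ref{MONOMIAL}, we may assume that $f$ and $g$ lie in $R^{\times}z_{0}^{\Z}$, so that they are $v$-units. By weak approximation in $\kappa(w)$, there is a unit $h$ of $\Phi_{v}$ such that $\bar h/\bar f$ has value $1$ at $w=0$ and $\bar h/\bar g$ has value $1$ at $w=\infty$. Then $h^{0}\equiv f$ and $h^{\infty}\equiv g$. We must show that $h$ reduces $\alpha$.

Let $\Phi'=\Phi_{v}(z_{1})$ with $z_{1}^{d}=z_{0}$. This is an unramified extension of degree $d$. Its residue field $k'$ is a cyclic extension of $\kappa(w)$, totally ramified at $0$ and $\infty$. Over $\Phi'$ we have $\alpha=(d\chi,z_{1})$, which is lifted from the class $\beta=(d\chi,\bar z_{1})$ in $\Br(k')$. The local invariants of $\beta$ are killed by $n/d$, and they vanish away from the two places above $0$ and $\infty$.

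Since $r$ is prime to $\ell$, taking residues identifies $R^{\times}z_{0}^{\Z}$ modulo $\ell$-th powers with $\kappa((w))^{\times}$ modulo $\ell$-th powers. The classes that become $\ell$-th powers in the completion of $k'$ above $0$ are the trivial class if $d=1$, and the powers of $\bar z_{0}$ if $d>1$. The same holds at $\infty$. By our assumption on $f$ and $g$, the element $\bar h$ is not an $\ell$-th power in either completion of $k'$.

By (B2), the index of $\beta$ over $k'(\bar h^{1/\ell})$ divides $n/(d\ell)$. By (B1), so does the index of $\alpha$ over $\Phi'(\sqrt[\ell]{h})$. This field has degree $d$ over $\Phi_{v}(\sqrt[\ell]{h})$, so the index of $\alpha$ over $\Phi_{v}(\sqrt[\ell]{h})$ divides $n/\ell$. This proves the claim.

If $d=1$, we may take $e=f$. If $d>1$, let $e$ be a unit which is not an $\ell$-th power. It reduces $\alpha$ by Lemma \ref{MONOMIAL}. Modulo $\ell$-th powers, $z$ and $ez$ generate different subgroups of order $\ell$. Neither contains $e$, and at least one does not contain $f$. By Lemma \ref{CHANGE}(1), we may replace $z$ in \eqref{FORM} by a generator of that subgroup. The claim then gives $f\to e$. In the same way $e\to g$.
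\end{proof}

\section{A local-global principle for radical subfields}
We return to the notation of Subsection \ref{PATCHING}. Let $D$ be a central division algebra of degree $n$ over $F$, with class $\alpha$. We call a regular projective model $\mathscr{X}$ \textbf{adapted} to $\alpha$ if the union of $X$ and the ramification divisor of $\alpha$ has regular components and normal crossings. Adapted models exist by resolution of singularities (see \cite[\S8.3 and \S9.2]{Li02}).

At each closed point $P$ of an adapted model, we choose regular parameters $x,y$ such that this union is locally contained in $xy=0$. If $\ind(\alpha\otimes F_{P})=n$, then the results of the previous section apply to $\Phi=F_{P}$. The branch fields at $P$ are among $\Phi_{x}$ and $\Phi_{y}$.

\begin{prop}\label{LGP}
Let $\mathscr{X}$ be adapted to $\alpha$. For each generic point $\eta$ of $X$, let $f_{\eta}$ in $F_{\eta}^{\times}$ reduce $\alpha\otimes F_{\eta}$. Assume the following condition.
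\begin{itemize}
\item[$(*)$] If two components with generic points $\eta$ and $\eta'$ cross at $P$ and $\ind(\alpha\otimes F_{P})=n$, then a single monomial at $P$ agrees with both $f_{\eta}$ and $f_{\eta'}$, up to $\ell$-th powers in the respective branch fields.
\end{itemize}
Then some $f$ in $F^{\times}$ reduces $\alpha$.
\end{prop}
\begin{proof}
For $g$ in $F^{\times}$, put $E_{g}=F[T]/(T^{\ell}-g)$. Let $H_{g}$ be the Weil restriction from $E_{g}$ to $F$ of the variety of right ideals of reduced dimension $n/\ell$ in $D\otimes E_{g}$. For a field $L\supset F$, we have $H_{g}(L)\neq\emptyset$ exactly when $g$ reduces $\alpha\otimes L$. The group $R_{E_{g}/F}\GL_{1}(D\otimes E_{g})$ is connected and rational, and its $L$-points act transitively on $H_{g}(L)$ (see \cite[\S1]{KMRT98}). So (P2) applies to $H_{g}$.

Since $F$ is dense in $F_{\eta}$, we may change $f_{\eta}$ by an $\ell$-th power and assume that it lies in $F^{\times}$. Applying (P3) to the varieties $H_{f_{\eta}}$, we choose $\mathcal{P}$ such that for each $U$ in $\mathcal{U}$, with generic point $\eta$, the element $f_{U}:=f_{\eta}$ reduces $\alpha\otimes F_{U}$.

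Let $P$ be in $\mathcal{P}$. We choose $f_{P}$ in $F_{P}^{\times}$ which reduces $\alpha\otimes F_{P}$ and agrees with $f_{U}$ up to an $\ell$-th power in $F_{\wp}$ for each triple $(U,P,\wp)$. If $\ind(\alpha\otimes F_{P})<n$, the first requirement is empty, and the second is met by weak approximation in $F_{P}$. If $\ind(\alpha\otimes F_{P})=n$, the second requirement is met by a monomial. This is automatic when there is one branch at $P$, and is condition $(*)$ when there are two. This monomial reduces $\alpha$ over a branch field, because $f_{U}$ does. By Lemma \ref{MONOMIAL}, it reduces $\alpha$ over $F_{P}$.

Write $f_{U}=f_{P}c_{\wp}^{\ell}$ in $F_{\wp}$, and factor $c_{\wp}=c_{U}c_{P}^{-1}$ as in (P1). The elements $f_{\xi}c_{\xi}^{-\ell}$ agree in all the branch fields, so they come from an element $f$ of $F^{\times}$. This element reduces $\alpha$ over every $F_{\xi}$. By (P2), $H_{f}(F)\neq\emptyset$.
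\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{RADICAL}}]
Replacing $D$ by its $\ell$-primary component, we may assume that its degree $n$ is a power of $\ell$. Let $\mathscr{X}$ be adapted to $\alpha=[D]$. By Lemma \ref{DVR}, for each generic point $\eta$ of $X$ there is an element $f_{\eta}$ which reduces $\alpha\otimes F_{\eta}$. We modify the model to achieve $(*)$.

Let $P$ be a crossing point of two components, with generic points $\eta$ and $\eta'$, such that $\ind(\alpha\otimes F_{P})=n$. Let $x$ and $y$ be their local equations. Choose a monomial $f$ in $\mathcal{O}_{\mathscr{X},P}^{\times}x^{\Z}y^{\Z}$ such that $f_{\eta}/f$ is a $1$-unit for the rank two valuation of $F_{\eta}$ defined by $P$. Choose $g$ in the same way for $\eta'$. By Lemma \ref{MONOMIAL}, both $f$ and $g$ reduce $\alpha\otimes F_{P}$. Let $e,v_{1},v_{2},h_{1},h_{2}$ be given by Proposition \ref{SWITCH}.

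Blow up $P$, and then crossing points above $P$, until $v_{1}$ and $v_{2}$ occur in the exceptional chain. The new model is again adapted to $\alpha$. The completion of $F$ at an exceptional curve is the corresponding field $\Phi_{v}$, where $\Phi=F_{P}$. Going along the chain from $\eta$ to $\eta'$, we assign to the exceptional curves the elements
\[ f,\ \dots,\ f,\ h_{1},\ e,\ \dots,\ e,\ h_{2},\ g,\ \dots,\ g, \]
with $h_{i}$ placed at $v_{i}$. Any of the three constant strings may be empty. Each of these elements reduces $\alpha$ over the corresponding completion.

At each crossing point above $P$, the two adjacent elements are equal to the same monomial $f$, $e$ or $g$, up to $1$-units in the branch fields and $\ell$-th powers. This includes the two ends of the chain, since blowing up does not change the rank two valuations on $F_{\eta}$ and $F_{\eta'}$. As $1$-units in the branch fields are $\ell$-th powers, $(*)$ holds at all crossing points above $P$.

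We do this at each of the finitely many such points $P$. Proposition \ref{LGP} then gives an element of $F^{\times}$ which reduces $\alpha$, and we conclude by Lemma \ref{BASIC}(3).
\end{proof}

\section{Proof of the main theorem}\label{PROOF}
The next proposition adapts the inductive step in Roquette's treatment of solvable crossed products (\cite{Ro64}) to a subfield which need not be Galois. We use Albert's criterion: a division algebra of prime degree $\ell$ is cyclic if it has a noncentral element whose $\ell$-th power is central (\cite[Chapter XI, \S4]{Al61}).

\begin{prop}\label{INDUCTION}
Let $D$ and $D'$ be central division algebras over a field $L$ which generate the same subgroup of $\Br(L)$. Let $\ell\neq\Char(L)$ be a prime, and suppose that $D$ contains a field $E=L(\sqrt[\ell]{f})$ of degree $\ell$. Then $E$ embeds in $D'$. Let $C$ and $C'$ be the centralizers of $E$ in $D$ and $D'$. If $\SB(C)$ and $\SB(C')$ are birational over $E$, then $\SB(D)$ and $\SB(D')$ are birational over $L$.
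\end{prop}
\begin{proof}
The algebras $D$ and $D'$ have the same index over every extension of $L$, so $E$ embeds in $D'$.

Let $Y=R_{E/L}\SB(C)$. A point of $Y$ over an extension $M$ of $L$ is a right ideal $J$ of reduced dimension $1$ in $C\otimes_{L}M$. It generates a right ideal $JD_{M}$ of reduced dimension $\ell$ in $D_{M}=D\otimes_{L}M$. Let $Z\subset\SB(D)\times Y$ be the variety of pairs $(I,J)$ with $I\subset JD_{M}$.

Over a separable closure of $L$, we have $D=\End(V)$, and $V$ is the direct sum of the $\ell$ eigenspaces $V_{\sigma}$ of $E$. Then $\SB(D)=\mathbb{P}(V)$ and $Y=\prod_{\sigma}\mathbb{P}(V_{\sigma})$, and $Z$ consists of the tuples of lines $(\lambda,(\lambda_{\sigma}))$ with $\lambda\subset\bigoplus_{\sigma}\lambda_{\sigma}$. Thus $Z$ is geometrically a $\mathbb{P}^{\ell-1}$-bundle over $Y$. A general line $\lambda$ determines the $\lambda_{\sigma}$ by projection, so $Z\to\SB(D)$ is birational.

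Now let $M=L(Y)$ and let $J$ be the generic point. The generic fiber of $Z\to Y$ is $\SB(\Delta)$, where $\Delta=\End_{D_{M}}(JD_{M})$ has degree $\ell$ and is Brauer equivalent to $D_{M}$ (\cite[Propositions 1.10 and 1.20]{KMRT98}). Therefore
\[ L(\SB(D))\cong M(\SB(\Delta)). \]
Since $Y$ is geometrically integral, $E\otimes_{L}M$ is a field. It splits $C$, and hence it splits $\Delta$. So $\Delta$ is either split or a division algebra containing $M(\sqrt[\ell]{f})$. In the second case it is cyclic by Albert's criterion.

We make the same construction for $D'$. Weil restriction takes an isomorphism between dense open subsets of $\SB(C)$ and $\SB(C')$ to one between dense open subsets of $Y$ and $Y'$. We use it to identify $L(Y')$ with $M$ over $L$. Then $L(\SB(D'))\cong M(\SB(\Delta'))$, where $\Delta'$ has degree $\ell$ and is Brauer equivalent to $D'_{M}$.

The algebras $\Delta$ and $\Delta'$ generate the same subgroup of $\Br(M)$. If they are split, both Severi--Brauer varieties are $\mathbb{P}^{\ell-1}_{M}$. Otherwise the two varieties are birational over $M$ by Amitsur's theorem for cyclic algebras (\cite{Am55}). In both cases $L(\SB(D))\cong L(\SB(D'))$ over $L$.
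\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{MAIN}}]
By the theorems of Roquette and Koll\'ar recalled in the introduction, we may assume that $A$ and $B$ are division algebras of degree $\ell^{s}$ for a prime $\ell$. There is nothing to prove if $s=0$. Otherwise $\ell\neq p$ by hypothesis. We argue by induction on $s$, for all fields $F$ as in the theorem at once.

By Theorem \ref{RADICAL}, $A$ contains a field $E=F(\sqrt[\ell]{f})$ of degree $\ell$, and by Proposition \ref{INDUCTION} so does $B$. The centralizers $C$ and $C'$ of $E$ in $A$ and $B$ are division algebras of degree $\ell^{s-1}$ over $E$. They are Brauer equivalent to $A\otimes E$ and $B\otimes E$, so they generate the same subgroup of $\Br(E)$. The field $E$ is a function field in one variable over the same local field. By induction, $\SB(C)$ and $\SB(C')$ are birational over $E$. By Proposition \ref{INDUCTION}, $\SB(A)$ and $\SB(B)$ are birational over $F$.
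\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{FULL}}]
By Theorem \ref{MAIN}, only division algebras of degree $p^{s}$ remain. Since $p$ is odd, integers which generate $(\Z/p^{2}\Z)^{\times}$ also generate $(\Z/p^{s}\Z)^{\times}$ for every $s$. So Tregub's theorem (\cite{Tr91}) applies to these algebras.
\end{proof}

\end{document}
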